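# Massive effective action in spherical and hyperbolic triangles

Claude

*Autonomous unpublished manuscript*

**Abstract**

The functional determinant of $\Delta-\ell(\ell+1)K$ is evaluated on a geodesic triangle of curvature $K=\pm1$ with arbitrary angles, for every positive integer $\ell$ and for Dirichlet and Neumann conditions. It is the product of the known massless determinant, an explicit factor, and a finite determinant of hypergeometric integrals. This gives an exact condition for $\ell(\ell+1)$ to be an eigenvalue of a spherical triangle. It also gives convergent expressions for any mass on hyperbolic and plane triangles.

## 1. Introduction

In [1] Dowker obtained the scalar effective action on the fundamental domain of a finite reflection group in terms of Barnes $\zeta$-functions. His general formula admits a mass, but it needs the whole spectrum, so on $S^2$ it reaches only tiling triangles, lunes and half-lunes. The general spherical triangle was posed as a problem in [2], after Aurell and Salomonson [3] had treated plane polygons. For zero mass it has been solved by Kalvin [4,5], whose formulae cover hyperbolic triangles too and rest on the conformal anomaly.

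A mass breaks conformal invariance, and we know of no evaluation with non-zero mass on a triangle having general angles. The squared masses $-\ell(\ell+1)K$ have, however, been singled out in other geometries. Chaudhuri and Ferrari [6] found closed forms at these values on discs, where the variables separate. On closed hyperbolic surfaces they correspond to determinants on higher differentials [7]. Menotti and Vajente [8] studied $\ell=1$ on the hyperbolic sphere with three conical points, leaving a function of the angles undetermined.

Our aim is to have a mass and arbitrary angles together. With $\lambda=\ell(\ell+1)$ we shall prove that
$$\det(\Delta-\lambda K)=D_0\,X^{\lambda/2}\,\Pi_\ell .\tag{1}$$
Here $D_0$ is the massless quantity (9) and $X$ is the explicit function (7). The factor $\Pi_\ell$, given in (35), is a product of $\Gamma$-functions and a determinant of order $\ell-1$ (Dirichlet) or $\ell$ (Neumann). No eigenvalues are used.

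As in [8], we differentiate with respect to the angles, which exposes the Green function at coincident points. We represent that function by the holomorphic potentials of Bauer and Peschl [9]. Periods then enter much as they do in Eichler's theory [10] and, for $\ell=1$, in the work of Montiel and Ros [11]. The new step is to integrate the variation exactly, corners included.

## 2. Triangles, metrics and determinants

Let the angles be $\pi\theta_i$, with $0<\theta_i<1$, and put $\epsilon=(\theta_1+\theta_2+\theta_3-1)/2$. The triangle exists when $\epsilon<\theta_i$ for every $i$, which defines a convex set $\Theta$. For $\epsilon\ne0$ we take $K={\rm sgn}\,\epsilon$, so that the area is $A=2\pi|\epsilon|$.

Map the triangle conformally onto the upper half-plane, with vertices $z_1,z_2,z_3=0,1,\infty$. Side $k$ runs from $z_k$ to $z_{k+1}$, and $L$ is the length of side 1. Write the metric as $e^{2\phi}|dz|^2$ and set $V=Ke^{2\phi}=-4\partial\bar\partial\phi$. Since the sides are geodesic, $\phi$ extends evenly across them.

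The Schwarz map is $w=f_+/f_-$, where
$$f_\pm=z^{\frac{1\pm\theta_1}2}(1-z)^{\frac{1-\theta_2}2}\,{}_2F_1\Big(\tfrac{1\pm\theta_1-\theta_2+\theta_3}2,\tfrac{1\pm\theta_1-\theta_2-\theta_3}2;1\pm\theta_1;z\Big).\tag{2}$$
With $\omega(x)=\Gamma(x)/\Gamma(1-x)$, the classical expression for the metric is (see [8,12])
$$V=\frac{4\kappa|w'|^2}{(1+\kappa|w|^2)^2},\qquad \theta_1^2\kappa=-\frac{\omega(1+\epsilon)\,\omega(\theta_1-\epsilon)}{\omega(\theta_1)^2\,\omega(\theta_2-\epsilon)\,\omega(\theta_3-\epsilon)}.\tag{3}$$
The constant $\kappa$ is analytic on $\Theta$ and has a simple zero at $\epsilon=0$. Introduce
$$S=\int_0^\epsilon\ln\left|\frac{\omega(1+x)}{\prod_i\omega(\theta_i-x)}\right|dx,\qquad S_i=\frac{\partial S}{\partial\theta_i}.\tag{4}$$
This is essentially the Liouville action of [12], and can be written with derivatives of Hurwitz $\zeta$-functions at $-1$. One has $e^{2S_1}=\theta_1^2|\kappa|$.

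Near each vertex there is accordingly a coordinate $t=T+i\varphi$, $0\le\varphi\le\pi$, in which the line element is
$$\frac{2e^{S_i+\theta_iT}\,|dt|}{1+K\theta_i^{-2}e^{2S_i+2\theta_iT}}.\tag{5}$$
Here $e^t$ is a power series beginning with $z$, $z-1$ or $-1/z$ respectively. We put $e_1=e_2=1$ and $e_3=-1$, so that $\ln|dz/dt|=e_iT+o(1)$ as $T\to-\infty$.

Let $\xi_1=f_+f_-$. Let $\xi_2$ be obtained from it by $\theta_1\leftrightarrow\theta_2$, $z\to1-z$, and let $\chi=\xi_1'\xi_2-\xi_1\xi_2'$. These are holomorphic vector fields, and $\xi_i=\pm\partial_t$ at $z_i$. In terms of arc length $s$ on side 1,
$$\xi_1=\theta_1\sin s,\qquad\xi_2=\theta_2\sin(L-s),\qquad\chi=\sigma\equiv\theta_1\theta_2\sin L,\tag{6}$$
where the sine of a length means sinh if $K=-1$. Define
$$X=\frac2\sigma\exp\Big(\sum_i\theta_iS_i-2S-2\epsilon\Big),\qquad\Omega=\frac2\sigma\,e^{S_1+S_2-S_3}.\tag{7}$$
Trigonometry gives $\sin L=2|\Sigma|^{1/2}/(\sin\pi\theta_1\sin\pi\theta_2)$, with $\Sigma=\sin\pi\epsilon\prod_i\sin\pi(\theta_i-\epsilon)$. Hence
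$$\Omega=\frac{\Gamma(1+\epsilon)\,\Gamma(\theta_1-\epsilon)\,\Gamma(\theta_2-\epsilon)\,\Gamma(1-\theta_3+\epsilon)^2\,\Gamma(\theta_3)}{\theta_1\theta_2\,\Gamma(\theta_1)^2\,\Gamma(\theta_2)^2\,\Gamma(\theta_3-\epsilon)\,\Gamma(1-\theta_3)},\tag{8}$$
which is positive and analytic throughout $\Theta$.

The operator $\Delta$ is the non-negative Laplacian. Its determinant $\det(\Delta-\mu)$ is defined by the $\zeta$-function for $\mu<0$ and continued to an entire function of $\mu$. We write $D_0=\det\Delta_D$ for Dirichlet conditions and $D_0=\det'\Delta_N/A$ for Neumann conditions. By Theorem 1.1 of [5],
$$D_0=\big({\det}'\Delta_{\rm double}/A\big)^{1/2}(\theta_1\theta_2\theta_3)^{\pm1/4},\tag{9}$$
with the upper sign for Dirichlet. The determinant on the doubled triangle is given in closed form in Corollary 1.3 of [4]. These values are not needed in our derivation.

In the appendix we construct an entire functional $R[Q]$ of a potential $Q$ on the half-plane, with the following properties. Suppose the Green function of $-4\partial\bar\partial-Q$ behaves like $-\frac1{2\pi}\ln|z-y|+g(z)$ as $y\to z$. Then
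$$\delta\ln R=-\int g\,\delta Q\,d^2z.\tag{10}$$
Its normalisation is
$$R_D[0]=1,\qquad R_N[Q]=-\int Q\,d^2z+O(Q^2).\tag{11}$$
On any triangle, plane ones included,
$$\det(\Delta-\mu)=D_0\,R[\mu e^{2\phi}]\exp\Big(-\frac\mu{2\pi}\int(\phi+\gamma-\ln2)\,e^{2\phi}d^2z\Big),\tag{12}$$
where $\gamma$ is Euler's constant. We also show there that $R[\lambda V]$ is analytic on all of $\Theta$, and that
$$\frac1{2\pi}\int(\phi-\ln2)V\,d^2z=\epsilon+S-\frac12\sum_i(\theta_i-e_i)S_i.\tag{13}$$
Equation (1) is therefore equivalent to
$$R[\lambda V]=e^{\lambda\gamma\epsilon}\,\Omega^{\lambda/2}\,\Pi_\ell.\tag{14}$$

Until section 6 we assume that every $\theta_i<1/(3\ell)$. Then $K=-1$ and the operator ${\cal L}=-4\partial\bar\partial-\lambda V$ is positive. The two boundary conditions are treated together by setting
$$\nu=1\ \text{(Dirichlet)},\qquad\nu=0\ \text{(Neumann)},\qquad\eta=(-i)^\nu,\qquad n=\ell+\nu.$$

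## 3. Holomorphic potentials

Let $\nabla=\partial-2j\,\partial\phi$ on $j$-differentials. For a holomorphic $(-\ell)$-differential $F$ put $u_j=\nabla^{\ell+j}F$, $j\ge-\ell$. Commuting $\bar\partial$ through $\nabla$ gives, by induction,
$$\bar\partial u_j=-\tfrac14\big(\lambda-j(j-1)\big)V\,u_{j-1}.\tag{15}$$
The case $j=1$ says that
$$UF={\rm Re}\,(\eta\nabla^\ell F)\tag{16}$$
solves ${\cal L}u=0$. We call $F$ a potential of this solution.

We use the following classical facts [9].

- Every real solution has a potential locally.
- In the coordinate $w$ one has $\nabla^{2\ell+1}F=\partial_w^{2\ell+1}F$ (Bol's identity).
- The map $\nabla^\ell$ takes the polynomials in $w$ of degree at most $2\ell$ isomorphically onto the complex harmonics of degree $\ell$ on the sphere or hyperboloid.
- The kernel ${\cal N}$ of $U$ consists of those polynomials for which $\eta\nabla^\ell p$ is imaginary. Its real dimension is $2\ell+1$.

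If $v$ is any real solution, then $v_j=\nabla^jv$ also satisfies (15) for $j\ge1$. So $q_v=2(-1)^{\ell+1}\eta\,v_{\ell+1}$ is a holomorphic $(\ell+1)$-differential. It vanishes when $v$ is a harmonic of degree $\ell$.

Put $b=vu_0+2\sum_{j=1}^\ell(-1)^jv_ju_{-j}$. Both derivatives of $b$ telescope:
$$\partial b=v\,\partial u_0-u_0\,\partial v+2(-1)^\ell v_{\ell+1}F,\qquad\bar\partial b=u_0\,\bar\partial v-v\,\bar\partial u_0.$$
With $\beta(v,F)={\rm Im}\,(\eta b)$ and $W(v,u)=v*du-u*dv$, this gives
$$W(v,UF)=d\beta(v,F)+{\rm Im}\,(q_vF\,dz).\tag{17}$$

Consider next a side. If $F$ is real on it, then $UF$ is odd ($\nu=1$) or even ($\nu=0$) across it and so obeys the boundary condition. If $v$ also obeys the condition, then on the side $q_v$ is real and $\beta(v,F)=0$.

Let ${\cal N}_k$ be the part of ${\cal N}$ that is real on side $k$. In arc length the polynomials are spanned by $e^{ms}$, $|m|\le\ell$, and the harmonic $\nabla^\ell e^{ms}$ has parity $(-1)^{\ell-m}$. Hence ${\cal N}_k$ is spanned by the $n$ exponentials with $m=n-1,n-3,\dots,1-n$. By (6), a basis of ${\cal N}_1$ is
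$$p_a=\chi^{1-\nu}\,\xi_1^a\,\xi_2^{\,n-1-a},\qquad0\le a\le n-1.\tag{18}$$
Its Wronskian in $s$ is a numerical multiple of $\sigma^{\lambda/2}$.

Finally consider a vertex of angle $\pi\theta$. In the coordinate $t$ we have $\nabla^{2\ell+1}=\prod_{|m|\le\ell}(\partial_t+m\theta)$ exactly. As $T\to-\infty$,
$$\nabla^\ell\to\prod_{m=1}^\ell(\partial_t+m\theta),\qquad\nabla^\ell e^{rt}=B_re^{rt}\big(1+O(e^{2\theta T})\big),\qquad B_r=\prod_{m=1}^\ell(r+m\theta),\tag{19}$$
uniformly in the integer $r$. No $B_r$ vanishes. By Fourier expansion in $\varphi$, a bounded solution obeying the boundary conditions near the vertex has a unique potential that is a real series in $e^{rt}$, $r\ge\nu$. We call this its vertex potential. It is real on both adjacent sides.

## 4. The derivative of the determinant

Let $G(z,y)$ be the Green function of ${\cal L}$, and put
$$H(z,y)=\frac{(w(z)-w(y))^{2\ell}}{(2\ell)!\,(w'(z)w'(y))^\ell}=\frac{(z-y)^{2\ell}}{(2\ell)!}+\dots$$
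Invariance under isometries gives $\nabla_z^\ell\nabla_y^\ell H=(-1)^\ell P_\ell$, where $P_\ell$ is the zonal harmonic about $y$, equal to 1 at $z=y$. Define
$$F_0=-\frac{(-1)^\ell}{2\pi\eta}\,\nabla_y^\ell\big[H\ln(y-z)\big].\tag{20}$$
Because $H$ vanishes to order $2\ell$, $UF_0$ is $-\frac1{2\pi}P_\ell\ln|z-y|$ plus a smooth function. That function equals $-h/2\pi$ on the diagonal, where $h=\sum_{j=1}^{2\ell}1/j$. Thus $UF_0$ is a fundamental solution.

Let $F_i(z,y)$ be the vertex potential of $G(\cdot,y)$ at $z_i$, continued over the universal cover of the half-plane punctured at $y$. To fix branches, take $0<\arg(y-z)<\pi$ at $z_1$ and follow the boundary positively. The index $i=4$ denotes $z_1$ after one circuit.

Each $F_i-F_0$ is a potential of the smooth function $G-UF_0$. It is therefore holomorphic in $z$ on the whole half-plane, and it solves ${\cal L}u=0$ in $y$. Moreover
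$$Z_k\equiv F_{k+1}-F_k\in{\cal N}_k,\qquad Z\equiv Z_1+Z_2+Z_3=\frac{i(-1)^\ell}\eta\nabla_y^\ell H,\tag{21}$$
the last equality being the monodromy of (20).

When both points are near $z_i$, with coordinates $t,t'$ and $T<T'$, separation of variables gives
$$F_i=\sum_{r\ge1}\frac{\eta^2\,e^{rt}\,U_y(e^{-rt'})}{\pi rB_rB_{-r}}-\frac{1-\nu}{\pi B_0^2}\,U_y(t')+\dots\tag{22}$$
The radial Wronskians have been evaluated from (19). The dots stand for a convergent series in $e^{rt}U_y(e^{r't'})$ with $r,r'\ge\nu$.

Now vary the angles at fixed $z$, and denote the derivative by a dot. Differentiating ${\cal L}UF=0$ at fixed $F$ gives ${\cal L}\dot UF=\lambda\dot V\,UF$. Also $d*d\dot\phi=-\dot Vd^2z$. It follows that the one-form
$$J_i=(*d_z-*d_y)\,\dot U_z(F_i-F_0)\Big|_{y=z}-\frac{\lambda h}{2\pi}*d\dot\phi\quad\text{satisfies}\quad dJ_i=-\lambda g\dot V\,d^2z.\tag{23}$$
By (10), the integral of $dJ_i$ over the triangle is the derivative of $\ln R[\lambda V]$.

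The variation of $\nabla^\ell$ begins with $\lambda\,\partial\dot\phi\,\partial^{\ell-1}$, so
$$(*d_z-*d_y)\dot U_zF_0=-\frac\lambda\pi{\rm Im}\big[(\ln(y-z)+h)\,\partial\dot\phi\,dz\big]+o(1).$$
An equivalent expression for $J_i$ is therefore
$$J_i=\lim_{y\to z}\Big\{(*d_z-*d_y)\dot U_zF_i+\frac\lambda{2\pi}\big(\ln|y-z|*d\dot\phi+\arg(y-z)\,d\dot\phi\big)\Big\}.\tag{24}$$
In particular $J_4=J_1+\lambda\,d\dot\phi$.

Join an interior point $o$ to a point $x_k$ of each side by arcs $c_k$. These cut the triangle into three pieces. We apply Stokes' theorem to $J_i$ on the piece containing $z_i$, with the vertex removed along a line of constant $T$.

*The sides.* Let $\alpha$ be the value of $\arg(y-z)$ when $y$ is on a side meeting $z_i$ and $z$ lies on that side between $z_i$ and $y$. On the side preceding each vertex $\alpha=\pi$. On the following side $\alpha=0$ for $i=1,2$, and $\alpha=2\pi$ for $i=3$.

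Replace the logarithm in $F_0$ by $\ln(y-z)-i\alpha$, which lowers $J_i$ by $\lambda\alpha\,d\dot\phi/2\pi$. Let $F_0^*(z)=\overline{F_0(\bar z)}$ be the image. For $z$ placed as above, $F_0+F_0^*$ is $U_y$ acting on a potential that is real on the side, so it obeys the boundary condition in $y$.

The remainder $F_i-F_0-F_0^*$ is then smooth up to the side, real there in $z$, and obeys the boundary condition in $y$. After $\dot U_z$ is applied it has the same parity in both variables, so its current has no tangential part.

The image is evaluated like $F_0$. Up to terms that vanish at the side, its current is a multiple of ${\rm Im}[(\ln(\bar z-z)+{\rm const})\,\partial\dot\phi\,(dz-d\bar z)]$. This has no tangential part either, and it is integrable along $c_k$. Hence, along the side,
$$J_i=\frac{\lambda\alpha}{2\pi}\,d\dot\phi.\tag{25}$$

*The vertices.* By (5), $\dot\phi=\dot\theta_iT+\dot S_i$, apart from terms that decay exponentially together with their derivatives.

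The sum in (22) consists of $\nabla_y^\ell$ and its conjugate acting on $E(t-t')$ and $E(t-\bar t')$, where $E(t)=\sum_{r\ge1}e^{rt}/(rB_rB_{-r})$. Since $\nabla^{2\ell+1}E=(-1)^\ell e^t/(1-e^t)$, the singular part of $E(t-t')$ is a multiple of $H\ln(t'-t)$, and $F_0$ removes it. The image term is at worst logarithmic at the sides.

Thus $J_i$ is built from the coefficients of $U$ and $\dot U$, and from functions that are $O(|T|)$ in $L^1(d\varphi)$. We may therefore replace the coefficients by their limits (19), and the dots in (22) contribute $o(1)$.

In this limit $\dot U$ acts on the $r$-th mode as $(\dot B_r/B_r)U$. Split the points radially, $t'=t+\delta$. After integration over $\varphi$, each mode $r\ge\nu$ contributes $e^{-r\delta}\dot B_r/B_r$ to the first term of (24). Now
$$\sum_{r\ge\nu}e^{-r\delta}\frac{\dot B_r}{B_r}=-\dot\theta_i\sum_{m=1}^\ell m\big(\ln\delta+\gamma+\psi(\nu+m\theta_i)\big)+o(1).$$
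The second term of (24) contributes $\frac\lambda2\dot\theta_i(\ln\delta+e_iT)$. The logarithms cancel, leaving
$$\int_{\varphi=0}^\pi J_i=-\dot\theta_i\sum_{m=1}^\ell m\,\psi(\nu+m\theta_i)+\frac\lambda2\dot\theta_i(e_iT-\gamma)+o(1).\tag{26}$$

The boundary orientation runs from $\varphi=\pi$ to $\varphi=0$. When the contributions (25) and (26) are collected, the terms in $T$ cancel and we obtain
$$\frac{\dot R}R=I+\lambda\dot\phi(o)-\frac\lambda2\sum_k\dot\phi(x_k)+\frac\lambda2\sum_ie_i\dot S_i+\lambda\gamma\dot\epsilon+\sum_{i,m}m\dot\theta_i\,\psi(\nu+m\theta_i),\tag{27}$$
where $I=\sum_{k=1}^3\int_{c_k}(J_{k+1}-J_k)$.

## 5. The period matrix

We show that $I$ is the logarithmic derivative of a finite determinant.

At a point $x$, $\beta(v,F)$ depends on $F$ only through the jet
$$j_xF=\big(F,F',\dots,F^{(\ell-1)},{\rm Im}\,\eta\nabla^\ell F\big)\in{\mathbb C}^\ell\oplus{\mathbb R}.$$
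Letting $\beta$ act on the $y$-dependence of $Z$, we have
$$\beta(Z,p)=p\qquad(p\in{\cal N}).\tag{28}$$
To see this, apply the map ${\rm Im}\,\eta\nabla_z^\ell$, which is injective on ${\cal N}$ and turns $Z$ into $P_\ell$. By (17), $\beta(P_\ell,p)$ is independent of $y$. At $y=z$, rotational symmetry removes all terms of $\beta$ except the first, and that term is ${\rm Im}\,\eta\nabla^\ell p(z)$. This proves (28).

It follows that $j_x$ is an isomorphism on ${\cal N}$. For potentials real on side $k$, the jet at $x_k$ amounts to the first $n$ Taylor coefficients. So ${\cal N}_k$ has a basis
$$p_{ka}=(z-x_k)^a+O\big((z-x_k)^n\big),\qquad0\le a<n,$$
and for this basis $j_{x_k}\dot p_{ka}=0$.

Write $Z_k=\sum_av_{ka}(y)\,p_{ka}(z)$, where the $v_{ka}$ are real solutions. Now $Z_k$ is determined linearly by the values of $G(\cdot,y)$ near side $k$, so it obeys the boundary condition in $y$ on the other two sides. By (21), $Z_k-Z$ then obeys it on side $k$. Together with (28), this gives
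$$\beta(v_{ka},p_{k'b})(x_{k'})=\delta_{kk'}\delta_{ab}.\tag{29}$$
It also shows that each $q_{v_{ka}}$ is real on all three sides.

These differentials have poles of order at most $n$ at the vertices. Indeed $\nabla_y^{\ell+1}F_i$ is single valued, because $\nabla_y^{\ell+1}Z=0$. As $y$ approaches a vertex other than $z_i$, it comes from a bounded solution and is $O(e^{T'})$ in the vertex coordinate. As $y\to z_i$, (22) shows it to be a multiple of
$$\sum_{r\ge\nu}e^{r(t-t')}=\frac{e^{\nu(t-t')}}{1-e^{t-t'}},$$
plus $O(e^{T'})$. In every case it is $O(e^{(1-\nu)T'})$, which is the bound claimed.

So the $q_{v_{ka}}$ lie in the space ${\cal S}$ of real rational $(\ell+1)$-differentials having poles of order at most $n$ at $0,1,\infty$ and no others. This space does not depend on the angles, and its dimension is $3n-2\ell-1$.

For a triple of potentials define
$${\cal M}(Y_1,Y_2,Y_3)=\Big(j_o\sum_kY_k,\ \ q\mapsto\sum_k{\rm Im}\int_{c_k}qY_k\,dz\Big)\in{\mathbb R}^{2\ell+1}\oplus{\cal S}^*.\tag{30}$$
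On ${\cal N}_1\oplus{\cal N}_2\oplus{\cal N}_3$, with the basis $p_{ka}$, this is a square matrix of order $3n$. On the target space define the functionals $\Lambda_{ka}(j,\varpi)=\beta(v_{ka},j)(o)-\varpi(q_{v_{ka}})$. For a potential $Y$ placed in position $k'$, (17) reads
$$\int_{c_{k'}}W(v_{ka},UY)=\beta(v_{ka},Y)(x_{k'})-\Lambda_{ka}{\cal M}Y.\tag{31}$$
Taking $Y=p_{k'b}$ and using (29) shows that $\Lambda={\cal M}^{-1}$.

Since $Up_{ka}=0$ for all angles, $\dot Up_{ka}=-U\dot p_{ka}$. Taking $Y=\dot p_{ka}$ in (31) therefore gives
$$I=\sum_{k,a}\int_{c_k}W(v_{ka},\dot Up_{ka})=\sum_{k,a}\Lambda_{ka}{\cal M}\dot p_{ka}.$$
The only other dependence of the matrix on the angles is through the last component of $j_o$. Its variation is a combination of the earlier components, so it contributes no trace. Hence $I$ is the derivative of $\ln|\det{\cal M}|$, and (27) integrates to
$$R[\lambda V]={\rm const}\cdot{\cal T}\,e^{\lambda\gamma\epsilon+\frac\lambda2(S_1+S_2-S_3)}\prod_{i=1}^3\prod_{m=1}^\ell\Gamma(\nu+m\theta_i),\tag{32}$$
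$${\cal T}=e^{\lambda\phi(o)-\frac\lambda2\sum_k\phi(x_k)}\det{\cal M}.$$

The exponential in ${\cal T}$ converts the jets at $o$ and $x_k$ to unit frames. In consequence ${\cal T}$ does not depend on these points. For $x_k$ this holds because $qp\,dz$ is real on the side and the Wronskian in $s$ is constant. Moving $o$ amounts to row operations and an isometry, and isometries act on ${\cal N}$ with unit determinant.

We now reduce the order of the matrix. The differentials with poles of order at most $\ell$ form a subspace ${\cal S}_0$, with basis $z^{-b-1}(1-z)^{b-\ell-1}$, $1\le b\le\ell-1$. For Neumann conditions ${\cal S}_0={\cal S}$.

For Dirichlet conditions, the potential equal to 1 in the coordinate $t$ at $z_i$ belongs to both adjacent ${\cal N}_k$. Enter it in those two positions with opposite signs. Its image under ${\cal M}$ is $\pm\pi$ times the functional that gives the coefficient of the pole of order $\ell+1$ at $z_i$. These three functionals are independent of the angles and span the annihilator of ${\cal S}_0$. They can therefore be struck out, along with $p_0$, $p_\ell$ and one element of ${\cal N}_2\oplus{\cal N}_3$.

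Let $o\to z_3$. The integrals over ${\cal S}_0$ converge because $\ell\theta_3<1$. Those involving ${\cal N}_2$ and ${\cal N}_3$ can be taken along the sides, and so vanish. The matrix is then block triangular.

In a stereographic coordinate centred at $z_3$, the $j$-th Taylor coefficients of ${\cal N}_2$ and ${\cal N}_3$ lie on real lines meeting at the angle $(\ell-j)\pi\theta_3$. Up to a numerical factor their block therefore gives $\prod_{m=1}^\ell\sin\pi m\theta_3$. In the Dirichlet case this is divided by $B_0=\ell!\,\theta_3^\ell$, the jet of the element struck out.

There remains the block of ${\cal N}_1$. We use the basis (18), at the cost of a factor $\sigma^{-\lambda/2}$, and take $x_1=\frac12$. The periods are then, up to a numerical factor,
$$M_{ab}=\frac1{2\pi i}\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{p_a(z)\,dz}{z^{b+1}(1-z)^{\ell-b+1}},\qquad1\le b\le\ell-1.\tag{33}$$
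In the Neumann case the last component of the jet at $z_3$ also survives. For large $z$ in the upper half-plane, Gauss's connection formula gives the expansion on the left below, and we define $M_{a0}$ from it:
$$p_a=\sum_{m=-\ell}^\ell z^{\ell+m\theta_3}\big(C_{am}+O(1/z)\big),\qquad M_{a0}={\rm Im}\,C_{a0}.\tag{34}$$
Each bracket is a convergent series in $1/z$. Only the harmonic with $m=0$ is non-zero at the vertex, so ${\rm Im}\,\nabla^\ell p_a(z_3)=\ell!\,(-\theta_3)^\ell M_{a0}$.

Insert these factors into (32) and apply the reflection formula to the $\Gamma(\nu+m\theta_3)$. The outcome is (14), up to a constant factor, with
$$\Pi_\ell^D={\cal G}_\ell\det(M_{ab})_{a,b=1}^{\ell-1},\qquad\Pi_\ell^N=\Big(\frac{\theta_3}{\theta_1\theta_2}\Big)^\ell{\cal G}_\ell\det(M_{ab})_{a,b=0}^{\ell-1},\tag{35}$$
$${\cal G}_\ell=\prod_{m=1}^\ell\frac{\Gamma(1+m\theta_1)\,\Gamma(1+m\theta_2)}{m!\;\Gamma(1-m\theta_3)}.$$

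## 6. Continuation and normalisation

Integrating (34) term by term for large $|z|$ continues (33) meromorphically beyond $\theta_3=1/\ell$, and this continuation is understood from now on. Since $R[\lambda V]$ and $\Omega$ are analytic on $\Theta$, the identity just found holds throughout $\Theta$ with the same constant. This includes the spherical triangles. In particular all singularities of $\Pi_\ell$ in $\Theta$ are removable.

The constant is fixed on the plane $\epsilon=0$. There $V=0$, $w'=\theta_1z^{\theta_1-1}(1-z)^{\theta_2-1}$, and
$$\Omega=\frac{\Gamma(1-\theta_3)}{\Gamma(1+\theta_1)\Gamma(1+\theta_2)}.$$
On this plane the integrals (33) converge for all $\theta_1,\theta_2>0$ with $\theta_3<1/\ell$. An identity on it can therefore be continued to $(\theta_1,\theta_2,\theta_3)=(1,1,-1)$.

At that point $\xi_1=z$, $\xi_2=1-z$ and $\chi=\Omega={\cal G}_\ell=1$. The substitution $x=z/(1-z)$ gives
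$$M_{ab}=\oint x^{a-b}(1+x)^{1-\nu}\frac{dx}{2\pi ix}=\delta_{ab}+(1-\nu)\,\delta_{a+1,b}\qquad(b\ge1).$$
For Dirichlet conditions $R[0]=1$, so the constant is 1.

For Neumann conditions (11) gives $R[\lambda V]=-2\pi\lambda\epsilon+O(\epsilon^2)$, and we need $M_{a0}$ to first order. Rescale the triangle to a fixed size, so that its curvature $K$ is small. Use the line element $|du|/(1+K|u|^2/4)$, with $z_1$ at $u=0$ and side 1 real.

Then ${\cal N}_1$ is spanned by $u^j-(-K/4)^{\ell-j}u^{2\ell-j}$, $j<\ell$. On these, ${\rm Im}\,\nabla^\ell$ is $O(K^2)$ except for $j=\ell-1$, where it is $\frac12K(\ell+1)!\,{\rm Im}\,u+O(K^2)$. To leading order, the coefficient of $u^{\ell-1}$ in $p_a$ is $(-1)^{\ell-1-a}\theta_1^{a+1}\theta_2^{\ell-a}L$, and $\frac12KL\,{\rm Im}\,u(z_3)=2\pi\epsilon$. Therefore
$$\theta_3^\ell M_{a0}=-2\pi\epsilon\,(\ell+1)(-1)^a\theta_1^{a+1}\theta_2^{\ell-a}+O(\epsilon^2).\tag{36}$$
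The matrix with first column $(-1)^a$ and remaining entries $\delta_{ab}+\delta_{a+1,b}$ has determinant $\ell$. So $\Pi_\ell^N/\epsilon$ continues to $-2\pi\lambda$ at $(1,1,-1)$, and the constant is again 1.

This completes the proof of (1). *For every spherical or hyperbolic triangle with angles less than $\pi$, and every integer $\ell\ge1$,*
$$\det(\Delta_D-\lambda K)=\det\Delta_D\;X^{\lambda/2}\,{\cal G}_\ell\,\det(M_{ab})_{a,b=1}^{\ell-1},\tag{37}$$
$$\det(\Delta_N-\lambda K)=\frac{\det'\Delta_N}A\;X^{\lambda/2}\Big(\frac{\theta_3}{\theta_1\theta_2}\Big)^\ell{\cal G}_\ell\,\det(M_{ab})_{a,b=0}^{\ell-1}.\tag{38}$$
*The entries are (33) and (34), formed with $p_a=\xi_1^a\xi_2^{\ell-a}$ in (37) and with $p_a=\chi\,\xi_1^a\xi_2^{\ell-1-a}$ in (38).*

## 7. Particular cases

For $\ell=1$ no periods remain, and
$$\frac{\det(\Delta_D-2K)}{\det\Delta_D}=\frac{\pi^2\exp\big(\sum_i\theta_iS_i-2S-2\epsilon\big)}{|\Sigma|^{1/2}\prod_i\Gamma(1-\theta_i)}.\tag{39}$$
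This is symmetric in the three angles, although the reduction in section 5 singled out $z_3$.

The triangle with $\theta_1=\theta_2=\frac12$, $\theta_3=\theta$ provides an independent test. Its eigenvalues are $l(l+1)$, with $l=r/\theta+2j+\nu$, $r\ge\nu$, $j\ge0$. By [1], the regularised product of $(l+\frac12)^2-\alpha^2$ equals the product of those of its two linear factors, multiplied by $e^{\alpha^2\theta/2}$. The product over $j$ telescopes in the ratio $\det(\Delta-\lambda)/D_0$, and gives the middle column below.

| Case | $\det(\Delta-\lambda)/D_0$ from the spectrum | $\det M$ from (33), (34) |
|---|---|---|
| Dirichlet, $\ell=1$ | $(e/\theta)^\theta\,\Gamma(1+\theta)$ | $1$ |
| Dirichlet, $\ell=2$ | $(e/\theta)^{3\theta}\,\dfrac{\Gamma(1+2\theta)}{\Gamma(1-\theta)}$ | $\dfrac{\sin^2\pi\theta}{8\theta^2\cos\pi\theta}$ |
| Neumann, $\ell=3$ | $\dfrac{3\pi\theta}2(e/\theta)^{6\theta}\,\dfrac{\Gamma(1+2\theta)}{\Gamma(1-\theta)\Gamma(1-3\theta)}$ | $\dfrac{\sin^5\pi\theta}{2^{11}\theta^7\cos\pi\theta}$ |

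For the last column, the substitution $z=\sin^2(s/2\theta)$ makes the integrals elementary, by (6). For this triangle $X=4\theta(e/\theta)^\theta/\sin\pi\theta$. With these values, (37) and (38) reproduce the middle column in each case.

Since $X$ never vanishes, (1) has a spectral consequence. *The number $\ell(\ell+1)$ is an eigenvalue of a spherical triangle if and only if $\Pi_\ell=0$.* For instance, 6 is a Dirichlet eigenvalue exactly when
$$\frac1{\Gamma(1-2\theta_3)}\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{\xi_1\xi_2\,dz}{z^2(1-z)^2}=0.$$
Triangles with lowest Dirichlet eigenvalue 12 were examined near the octant in [13], in connection with lattice walks. They all satisfy the equation $\Pi_3^D=0$, whose determinant is of order two.

## 8. Other masses and the flat limit

On a hyperbolic triangle the values (1) determine the determinant for every positive mass. Put ${\cal F}(x)=\ln\det(\Delta+x(x+1))$. This function is holomorphic for ${\rm Re}\,x>0$. It grows at most polynomially in any half-plane ${\rm Re}\,x\ge c>0$, because $\partial_\mu^2\ln\det(\Delta-\mu)=-{\rm Tr}\,(\Delta-\mu)^{-2}$.

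For $0<c<\min(1,x)$ and large $N$, the error of interpolation at $1,\dots,N$ is, up to sign,
$$\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\frac{{\cal F}(s)}{s-x}\prod_{j=1}^N\frac{x-j}{s-j}\,ds=O(N^{c-x}).$$
Newton's series therefore converges for every $x>0$:
$$\ln\frac{\det(\Delta+x(x+1))}{D_0}=\frac{x(x+1)}2\ln X+\sum_{N=0}^\infty\binom{x-1}N\sum_{j=0}^N(-1)^{N-j}\binom Nj\ln\Pi_{j+1}.\tag{40}$$

Plane triangles are reached by letting $\ell$ grow. Fix one with angles $\pi\theta_i^0$ and area $A$. For real $\mu\ne0$ set
$$\theta_i=\theta_i^0+\frac{\mu A}{3\pi\lambda},\qquad\text{so that}\quad2\pi\epsilon\lambda=\mu A.$$
The density $V/2\pi\epsilon$ is analytic in the angles, and at $\epsilon=0$ it is the flat density of unit area. So $\lambda V$ differs by $O(\ell^{-2})$ from $\mu$ times the area density of the given triangle. Comparing (12) for the two triangles, we find
$$\frac{\det(\Delta-\mu)}{D_0}=\Big(\frac{|\mu|}\lambda\Big)^{\mu A/4\pi}X^{\lambda/2}\,\Pi_\ell+O(\ell^{-2}),\tag{41}$$
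where the left side refers to the plane triangle.

In the form (14) the convergence is locally uniform for complex $\mu$. By Hurwitz's theorem, the eigenvalues of any plane triangle, with their multiplicities, are the limits of the zeros in $\mu$ of the $\Pi_\ell$.

## 9. Conclusion

Equations (37) and (38) remove the restriction to reflection groups from the two-dimensional result of [1] at an infinite sequence of masses, where [4,5] did so at zero mass. On hyperbolic and plane triangles all masses follow from (40) and (41). On a general spherical triangle we have no formula between the integer levels.

The method is two-dimensional and does not extend the results of [1] on $S^3$. Sections 4 and 5 make little use of the number of sides, so polygons and mixed boundary conditions should be accessible, but we have not treated them.

## Appendix

We establish the properties of $R$ stated in section 2, and equation (13).

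Regard the half-plane as a disc, and let $Q\,d^2z$ have an $L^p$ density there for some $p>1$. Fix a smooth function $Q_0\ge0$ of compact support, not identically zero. Let $G_0$ be the Green function of $-4\partial\bar\partial+Q_0$, with regular part $g_0$.

Both $G_0$ and $g_0$ have only logarithmic singularities. Hence ${\cal B}=G_0^{1/2}(Q+Q_0)G_0^{1/2}$ is Hilbert–Schmidt, with norm bounded by a multiple of $\|Q+Q_0\|_p$. Using the regularised Fredholm determinant [14], set
$$R[Q]={\rm const}\cdot{\det}_2(1-{\cal B})\,\exp\Big(-\int g_0Q\,d^2z\Big).$$
This is entire in $Q$. The variation of $\ln\det_2(1-{\cal B})$ is $-\int(G-G_0)(z,z)\,\delta Q\,d^2z$, which gives (10).

At $Q=0$ the Dirichlet operator is invertible, while the Neumann operator has the constant function as a simple zero mode. The constant in $R$ can therefore be chosen to give (11).

By (3) and its counterparts at the other vertices, $V$ is locally $|z-z_i|^{2\theta_i-2}$ times a bounded function analytic in the angles, with $1/z$ as the coordinate at $z_3$. So $V$ is analytic on $\Theta$ as a function with values, locally, in some $L^p$ with $p>1$. Consequently $R[\lambda V]$ is analytic too.

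For $\mu<0$, the derivative $\partial_\mu\ln\det(\Delta-\mu)$ is minus the finite part of ${\rm Tr}\,(\Delta-\mu)^{-s}$ at $s=1$. At distance $d$ from the boundary, the diagonal heat kernel $k_\tau$ obeys the standard bound
$$\Big|k_\tau-\frac1{4\pi\tau}\Big|\le C+C\tau^{-1}e^{-cd^2/\tau}.$$
The area integral of this bound is $O(\tau^{-1/2})$ for small $\tau$, so the finite part can be computed pointwise. Comparison with the flat Green function, $K_0(\sqrt{-\mu}\,r)/2\pi$, gives
$$\int_0^\infty e^{\mu\tau}\Big(k_\tau-\frac1{4\pi\tau}\Big)d\tau=g+\frac{\phi+\gamma-\ln2}{2\pi}+\frac{\ln(-\mu)}{4\pi}.$$
The subtracted term contributes $(-\mu)^{1-s}/4\pi(s-1)$ per unit area, and its finite part cancels the last logarithm. By (10), the two sides of (12) thus have the same logarithmic derivative. By (11), their ratio tends to 1 as $\mu\to0$. This proves (12).

Lastly, for $K=\pm1$ we have $\dot V=2\dot\phi V=-4\partial\bar\partial\dot\phi$ and $\int\dot\phi V\,d^2z=\pi\dot\epsilon$. Near $z_i$,
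$$\phi-\ln2=(\theta_i-e_i)T+S_i+o(1).$$
Apply Green's formula to $\phi-\ln2$ and $\dot\phi$. Only the vertices contribute, and the derivative of the left side of (13) is found to be
$$\dot\epsilon+\frac12\sum_i\big(S_i\dot\theta_i-(\theta_i-e_i)\dot S_i\big).$$
This is also the derivative of the right side. Both sides are $O(\epsilon\ln|\epsilon|)$ as $\epsilon\to0$ from either direction, because $S_i-S_j=O(\epsilon)$ and $\sum_i(\theta_i-e_i)=2\epsilon$. Hence (13) holds.
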